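\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\bmo}{\mathrm{bmo}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof for quadratic FBSDE systems]{A short proof of global existence for quadratic FBSDE systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
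This note gives a short proof of Jackson's global existence theorem for quadratic FBSDE systems under the Bensoussan--Frehse condition. The central H\"older estimate, previously obtained by hole-filling or from the Krylov--Safonov theory, is derived from the weak maximum principle in doubled variables. A gradient bound with the blow-up rate of the heat equation follows, and it makes BMO theory and changes of measure unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

A system of backward stochastic differential equations (BSDEs) with a quadratic driver need not have a global solution, so existence theorems rely on structural conditions. In the Markovian setting, a widely used condition is due to Bensoussan and Frehse \cite{BF02}. Xing and \v{Z}itkovi\'c \cite{XZ18} brought it into BSDE theory, and proved a H\"older estimate by combining Lyapunov functions, Gaussian bounds, hole-filling and Campanato's criterion. Jackson \cite{Jac21} added a nonlinear $L^p$ estimate and a change of measure to this result, and so solved forward-backward systems (FBSDEs) with merely continuous drivers. The simplest alternative known to us is \cite{Jac22}, which also allows the volatility to depend on the backward variable. There the H\"older estimate comes from the Krylov--Safonov estimates and the sliceability of BMO martingales. The gradient estimate comes from linear BSDE systems with $\bmo$ coefficients, and requires a locally Lipschitz driver.

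We return here to the system studied in \cite{Jac21}, namely
\begin{equation}\label{fbsde}
\begin{cases}
dX_t=b(t,X_t,Y_t,Z_t)\,dt+\sigma(t,X_t)\,dB_t,\\
dY_t=-f(t,X_t,Y_t,Z_t)\,dt+Z_t\,dB_t,\qquad Y_T=g(X_T).
\end{cases}
\end{equation}
We work with the associated partial differential equation
\begin{equation}\label{pde}
\sL u^i+G^i(t,x,u,Du)=0,\qquad u(T,\cdot)=g,\qquad \sL:=\partial_t+\tr(aD^2),
\end{equation}
whose coefficients are
\begin{equation}\label{Gdef}
a=\tfrac12\sigma\sigma^\top,\qquad
G^i(t,x,y,p)=f^i(t,x,y,\sigma^\top p)+p^i\cdot b(t,x,y,\sigma^\top p).
\end{equation}

\subsection{Main results}
Theorem \ref{thm.exist} recovers the main theorem of \cite{Jac21} (Theorem 2.5 there) under the same hypotheses. For $g\in C^\beta$, it also improves the gradient bound from $(T-t)^{-1/2-\epsilon}$ to $(T-t)^{(\beta-1)/2}$. The proof uses no regularity result for quadratic equations. Its outside ingredients are four classical facts, stated in Section \ref{sec.prelim}.

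After a bound on $u$ itself (Lemma \ref{lem.sup}), the main step is the H\"older estimate, Proposition \ref{prop.holder}. It rests on the observation that the difference
\[
U(t,x,x')=u(t,x)-u(t,x')
\]
inherits the Bensoussan--Frehse structure, as a function of $2d$ space variables, for \emph{any non-degenerate} coupling of two copies of $\sL$. A function $h(U)$ comparable to $|U|^2$ is then a subsolution, up to a constant (Lemma \ref{lem.lyap}). We choose a non-degenerate coupling for which $|x-x'|^{\beta/2}$ is a strict supersolution, and compare the two functions. An absorption argument in Duhamel's formula then bounds the gradient (Proposition \ref{prop.grad}), for H\"older and Lipschitz data at once. The bound is square integrable in time, so the $\bmo$ property is immediate.

Several of these ideas have a history. The function $h$ is a variant of the iterated exponentials of \cite{BF02}, which appear as Lyapunov functions in \cite[Proposition 2.11]{XZ18}. Doubling variables to prove regularity for scalar equations is the method of Ishii and Lions \cite{IL90}. It is the analytic form of the coupling by reflection of Lindvall and Rogers \cite{LR86}, as explained in \cite{PP13}. Kendall \cite{Ken94} combined couplings with convex functions to prove regularity of harmonic maps. The principle that H\"older continuity makes quadratic growth harmless is also classical, and is used in \cite{BF02,Jac21}. The contribution of this note is the use of a non-degenerate coupling to make doubling work for Bensoussan--Frehse systems, and the short proof that results.

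\subsection{Preliminaries and notations}\label{sec.prelim}
Fix $n,d\ge1$, a horizon $T\in(0,\infty)$, and a $d$-dimensional Brownian motion $B$ with its augmented filtration. The processes $X$, $Y$, $Z$ take values in $\R^d$, $\R^n$, $(\R^d)^n$, and $(Z\,dB)^i=Z^i\cdot dB$. For $p\in(\R^d)^n$ and $\ell\in\R^n$ we put $\sigma^\top p=(\sigma^\top p^i)_{i\le n}$ and $\ell^\top p=\sum_i\ell^ip^i$. Spatial derivatives are denoted by $D$. A process $Z$ belongs to $\bmo$ if $\bE[\int_\tau^T|Z_s|^2ds\,|\,\mathcal F_\tau]$ is bounded uniformly over stopping times $\tau$.

For $\gamma\in(0,1]$ and $\phi$ defined on $\R^d$, let $[\phi]_\gamma=\sup_{x\ne x'}|\phi(x)-\phi(x')|/|x-x'|^\gamma$ and $\|\phi\|_{C^\gamma}=\|\phi\|_\infty+[\phi]_\gamma$. Thus $\gamma=1$ corresponds to bounded Lipschitz functions. For functions of $(t,x)$ the denominator is $|t-t'|^{\gamma/2}+|x-x'|^\gamma$. The space $W^{1,2}_q$ consists of the functions $w$ with $w,\partial_tw,Dw,D^2w\in L^q$, and we fix $q=2(d+2)$.

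\begin{definition}\label{def.decoup}
Let $u:[0,T]\times\R^d\to\R^n$ be bounded and continuous, and let $v:[0,T]\times\R^d\to(\R^d)^n$ be measurable. We call $(u,v)$ a \textbf{$\bmo$ decoupling field} for \eqref{fbsde} if, for every $(t,x)$, the equation
\begin{equation}\label{sde}
dX_s=b\big(s,X_s,u(s,X_s),v(s,X_s)\big)\,ds+\sigma(s,X_s)\,dB_s,\qquad X_t=x,
\end{equation}
has a unique strong solution on $[t,T]$, the triple $(X,Y,Z)=(X,u(\cdot,X),v(\cdot,X))$ solves \eqref{fbsde} on $[t,T]$, and $Z\in\bmo$.
\end{definition}

In the first three facts below, $a$ is a symmetric matrix field which is smooth, has bounded derivatives of all orders, and for some $\lambda\in(0,1]$ satisfies
\begin{equation}\label{ell}
\lambda I\le a\le\lambda^{-1}I,\qquad \|a(t,x)-a(t,x')\|_{\mathrm{op}}\le\lambda^{-1}|x-x'|.
\end{equation}
The constants in (F2) and (F3) depend on $a$ only through $\lambda$.

\smallskip\noindent\textbf{(F1) Smooth data} (\cite[Chapter VII]{LSU68}, \cite[Section 3]{MPY94}).
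If $G$ and $g$ are smooth and bounded, with bounded derivatives of all orders, then \eqref{pde} has a \emph{regular solution}. By this we mean a solution $u\in C^{1,2}([0,T]\times\R^d)$ with $u,\partial_tu,Du,D^2u$ bounded.

\smallskip\noindent\textbf{(F2) The Bismut--Elworthy--Li formula} (\cite{EL94,MZ02}).
Let $d\bar X_s=\sqrt{2a}(s,\bar X_s)\,dB_s$ with $\bar X_t=x$, and set $P_{t,s}\phi(x)=\bE[\phi(\bar X_s)]$. For bounded continuous $\phi$ and $t<s$ we have $DP_{t,s}\phi(x)=\bE[\phi(\bar X_s)W]$, where $\bE W=0$ and $\bE|W|^2\le C/(s-t)$. We may subtract $\phi(x)$ inside the expectation, and $\bE|\bar X_s-x|^2\le C(s-t)$. So for $\gamma\in(0,1]$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{semigroup}
\begin{gathered}
\|DP_{t,s}\phi\|_\infty\le C(s-t)^{-1/2}\|\phi\|_\infty,\qquad
\|DP_{t,s}\phi\|_\infty\le C(s-t)^{(\gamma-1)/2}[\phi]_\gamma,\\
\|P_{t,s}\phi-\phi\|_\infty\le C(s-t)^{\gamma/2}[\phi]_\gamma.
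\end{gathered}
\end{equation}

\smallskip\noindent\textbf{(F3) The linear interior estimate} (\cite[Chapter 5]{Kry08}, \cite[Lemma II.3.3]{LSU68}).
Let $0<T_1<T_2\le T$, $Q=(0,T_1)\times\{|x-x_0|<1\}$ and $Q'=(0,T_2)\times\{|x-x_0|<2\}$. For $w\in C^{1,2}(\overline{Q'})$,
\[
\|w\|_{W^{1,2}_q(Q)}+\|Dw\|_{C^{1/2}(Q)}\le C(d,\lambda,T_1,T_2)\big(\|w\|_{L^\infty(Q')}+\|\sL w\|_{L^\infty(Q')}\big).
\]

\smallskip\noindent\textbf{(F4) SDEs with bounded drift} (\cite{Ver81}, \cite[Sections 2.2 and 2.10]{Kry80}).
Let $\sigma$ be bounded, continuous, uniformly non-degenerate and uniformly Lipschitz in $x$, and let $\bar b$ be bounded and measurable. Then $dX_s=\bar b(s,X_s)\,ds+\sigma(s,X_s)\,dB_s$ has a unique strong solution from each initial point. The process $(s,X_s)$ spends zero time in any Lebesgue-null set, and It\^o's formula holds for $w(s,X_s)$ whenever $w$ is continuous and locally in $W^{1,2}_q$.

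\smallskip
We also use the weak maximum principle, in a form that needs no regularity of the coefficients.

\begin{lemma}\label{lem.mp}
Let $O$ be an open subset of a Euclidean space, let $A\ge0$ be a bounded symmetric matrix field on $[0,T)\times O$, and let $\sM=\partial_t+\tr(AD^2)$. Suppose that $w$ is bounded and continuous on $[0,T]\times\overline O$, and that on $[0,T)\times O$ it is $C^{1,2}$ with $\sM w+\Lambda|Dw|\ge0$ for some constant $\Lambda$. If $w\le0$ on $\{T\}\times\overline O$ and on $[0,T]\times\partial O$, then $w\le0$ everywhere.
\end{lemma}

\begin{proof}
For large $\mu$, the function $\phi=e^{\mu(T-t)}(1+|x|^2)$ satisfies $\sM\phi+\Lambda|D\phi|<0$. If $w-\epsilon\phi$ had a positive supremum for some $\epsilon>0$, it would be attained in $[0,T)\times O$. At that point $\partial_tw\le\epsilon\partial_t\phi$, $Dw=\epsilon D\phi$ and $D^2w\le\epsilon D^2\phi$. Hence $\sM w+\Lambda|Dw|<0$, a contradiction.
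\end{proof}

\subsection{Assumptions}\label{sec.assump}
The hypotheses are those of \cite{Jac21}, and each inequality is required for all values of its arguments. First, there is a constant $C_0$ with
\begin{equation}\label{H0}\tag{$H_0$}
\begin{gathered}
C_0^{-1}|\xi|^2\le|\sigma(t,x)\xi|^2\le C_0|\xi|^2,\qquad
|\sigma(t,x)-\sigma(t,x')|\le C_0|x-x'|,\\
|b(t,x,y,z)|\le C_0(1+|z|).
\end{gathered}
\end{equation}
Second, there are a constant $\rho$ and vectors $\ell_1,\dots,\ell_J$ positively spanning $\R^n$ with
\begin{equation}\label{HAB}\tag{$H_{AB}$}
\ell_m\cdot f(t,x,y,z)\le\rho+\tfrac12|\ell_m^\top z|^2,\qquad m=1,\dots,J.
\end{equation}
Third, there are a constant $C_Q$ and a sub-quadratic $\kappa:\R_+\to\R_+$ (that is, $\kappa$ is locally bounded and $\kappa(r)=o(r^2)$ as $r\to\infty$) with
\begin{equation}\label{HBF}\tag{$H_{BF}$}
|f^i(t,x,y,z)|\le C_Q\Big(1+|z^i||z|+\sum_{j<i}|z^j|^2+\kappa(|z|)\Big),\qquad i=1,\dots,n.
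\end{equation}

Let us translate these conditions to the coefficients \eqref{Gdef}. By \eqref{H0}, the matrix $a$ satisfies \eqref{ell} for some $\lambda$, and $|\sigma^\top\xi|\le\sqrt{C_0}|\xi|$. The function $\omega(r)=1+r+\sup\{\kappa(s):s\le\sqrt{C_0}\,r\}$ is non-decreasing and sub-quadratic. Put
\[
R_i(p)=\omega(|p|)+\sum_{j<i}|p^j|^2,\qquad i=1,\dots,n+1.
\]
Then, for some $K\ge1$, we have
\begin{align}
\ell_m\cdot G(t,x,y,p)&\le K+K(1+|p|)\,|\ell_m^\top p|,\label{Gab}\\
|G^i(t,x,y,p)|&\le K\big(|p^i||p|+R_i(p)\big).\label{Gbf}
\end{align}

\section{A-priori estimates and existence}

Until Theorem \ref{thm.exist}, we let $(a,G,g)$ be any smooth data as in (F1) that satisfy \eqref{ell}, \eqref{Gab} and \eqref{Gbf}, and we let $u$ be a regular solution of \eqref{pde}. Fix $\beta\in(0,1]$ and set $\alpha=\beta/4$. Unless stated otherwise, constants depend only on $n$, $d$, $T$, $\lambda$, $K$, $\omega$, $(\ell_m)$, $\beta$ and an upper bound for $\|g\|_{C^\beta}$.

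\begin{lemma}\label{lem.sup}
We have $\|u\|_\infty\le C$.
\end{lemma}

\begin{proof}
Let $w=\ell_m\cdot u-|\ell_m|\|g\|_\infty-K(T-t)$. By \eqref{Gab}, $\sL w\ge-K(1+\|Du\|_\infty)|Dw|$, so Lemma \ref{lem.mp} with $O=\R^d$ gives $w\le0$. Each of the coordinate vectors and their negatives is a non-negative combination of the $\ell_m$, and the claim follows.
\end{proof}

The next lemma is the only place where the triangular form of \eqref{Gbf} is exploited. It holds in any space dimension, and for any non-degenerate operator.

\begin{lemma}\label{lem.lyap}
Let $\sM=\partial_t+\tr(AD^2)$ on $[0,T)\times O$, where $A$ is symmetric and $A\ge\nu I$ with $\nu\in(0,1]$. Let $U$ be an $\R^n$-valued $C^{1,2}$ function with $|U|\le M$ and
\begin{equation}\label{Ubf}
|\sM U^i|\le K\big(|DU^i||DU|+R_i(DU)\big),\qquad i=1,\dots,n.
\end{equation}
There are a smooth $h:\R^n\to\R$ and a constant $C$, both depending only on $n,\nu,K,M,\omega$, such that
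\[
|y|^2\le h(y)\le C|y|^2\ \text{ for }|y|\le M,\qquad\text{and}\qquad \sM[h(U)]\ge-C.
\]
\end{lemma}

\begin{proof}
Write $R_k=R_k(DU)$. By downward induction on $k=n+1,\dots,1$, we find functions $h_k$ and constants $C_k\ge1$ such that $\sum_{j\ge k}(y^j)^2\le h_k(y)\le C_k|y|^2$ for $|y|\le M$, and such that $H_k=h_k(U)$ satisfies
\begin{equation}\label{induct}
\sM H_k\ge K|DH_k||DU|+|DU|^2-C_kR_k.
\end{equation}
Since $R_{n+1}\ge|DU|^2$, we can start with $h_{n+1}=0$ and $C_{n+1}=1$. Given $h_{k+1}$, define
\[
h_k(y)=\exp\Big(\mu\big(h_{k+1}(y)+c\,(y^k)^2\big)\Big)-1,\qquad c=C_{k+1}/\nu\ge1,\quad \mu=2K^2/\nu\ge2.
\]
The two-sided bound on $h_k$ is clear. To prove \eqref{induct}, put $V=c(U^k)^2$ and $S=H_{k+1}+V$. As $|DV|=2c|U^k||DU^k|$, the chain rule and \eqref{Ubf} give
\[
\sM V\ge2cU^k\sM U^k+2c\nu|DU^k|^2\ge-K|DV||DU|-2cMKR_k+C_{k+1}|DU^k|^2.
\]
Add \eqref{induct} at level $k+1$, and use $R_{k+1}=R_k+|DU^k|^2$ and $|DV|\le|DS|+|DH_{k+1}|$. With $C'=C_{k+1}+2cMK$, this yields
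\[
\sM S\ge-K|DS||DU|+|DU|^2-C'R_k.
\]
Now $H_k=e^{\mu S}-1$ and $\mu\nu=2K^2$, so a second use of the chain rule gives
\begin{align*}
\sM H_k-K|DH_k||DU|&\ge\mu e^{\mu S}\big(2K^2|DS|^2-2K|DS||DU|+|DU|^2-C'R_k\big)\\
&\ge\mu e^{\mu S}\big(\tfrac12|DU|^2-C'R_k\big).
\end{align*}
Since $\mu\ge2$ and $0\le S\le(C_{k+1}+c)M^2$, we obtain \eqref{induct} for a suitable $C_k$.

Finally, take $h=h_1$. Then $\sM[h(U)]\ge|DU|^2-C_1\omega(|DU|)$, which is bounded below because $\omega$ is sub-quadratic.
\end{proof}

\begin{proposition}\label{prop.holder}
We have $[u(t,\cdot)]_\alpha\le C$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
Let $r_0=\lambda^2/(8d)$ and $O=\{(x,x')\in\R^{2d}:0<|x-x'|<r_0\}$. On $[0,T)\times O$, write $r=|x-x'|$, $e=(x-x')/r$, $a=a(t,x)$ and $a'=a(t,x')$, and define
\[
\Gamma=\lambda\Big(ee^\top+\frac{1}{4d}I\Big),\qquad
A=\begin{pmatrix}a&\frac12(a+a'-\Gamma)\\[2pt] \frac12(a+a'-\Gamma)&a'\end{pmatrix},\qquad
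\sM=\partial_t+\tr(AD^2).
\]
Here $D$ acts on both $x$ and $x'$.

\smallskip\noindent\textit{Step 1: $A$ is non-degenerate.}
For $\zeta=(\xi,\xi')\in\R^{2d}$ and $\xi_\pm=\xi\pm\xi'$, expanding gives
\[
A\zeta\cdot\zeta=\big(\tfrac12(a+a')-\tfrac14\Gamma\big)\xi_+\cdot\xi_++\tfrac14\Gamma\xi_-\cdot\xi_-+\tfrac12(a-a')\xi_-\cdot\xi_+.
\]
By \eqref{ell} and the bounds $\frac{\lambda}{4d}I\le\Gamma\le\frac{5\lambda}{4}I$,
\[
A\zeta\cdot\zeta\ge\Big(\frac{\lambda}{16d}-\frac{r_0}{4\lambda}\Big)\big(|\xi_+|^2+|\xi_-|^2\big)=\frac{\lambda}{16d}|\zeta|^2.
\]

\noindent\textit{Step 2: a subsolution.}
Let $U(t,x,x')=u(t,x)-u(t,x')$. Its mixed derivatives in $x$ and $x'$ vanish, so
\[
\sM U^i=\sL u^i(t,x)-\sL u^i(t,x').
\]
Moreover, $|DU^j|^2=|Du^j(t,x)|^2+|Du^j(t,x')|^2$ for every $j$. The right side of \eqref{Gbf} is non-decreasing in each $|p^j|$, so $U$ satisfies \eqref{Ubf} with $2K$ in place of $K$. By Step 1 and Lemma \ref{lem.sup}, we may apply Lemma \ref{lem.lyap}. It gives a smooth $h$ with $|U|^2\le h(U)\le C|U|^2$ on $[0,T]\times\overline O$, and $\sM[h(U)]\ge-C$ on $[0,T)\times O$.

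\smallskip\noindent\textit{Step 3: a supersolution.}
Let $\gamma=\beta/2\le1/2$. For a smooth function $\psi$ of $x-x'$ alone, the definition of $A$ gives $\sM[\psi(x-x')]=\tr(\Gamma D^2\psi)$. The Hessian of $|\cdot|^\gamma$ at $x-x'$ is $\gamma r^{\gamma-2}(I+(\gamma-2)ee^\top)$. Since $r\le1$,
\[
\sM[r^\gamma]=\lambda\gamma r^{\gamma-2}\Big(\gamma-1+\frac{d+\gamma-2}{4d}\Big)\le-\frac{\lambda\gamma}{4}.
\]

\noindent\textit{Step 4: comparison.}
Let $w=h(U)-Lr^\gamma$, with $L$ a large constant. By Steps 2 and 3, $\sM w\ge-C+L\lambda\gamma/4\ge0$. Where $r=0$ we have $w=0$. Where $r=r_0$ we have $w\le C-Lr_0^\gamma\le0$. At $t=T$ we have $w\le C[g]_\beta^2\,r^{2\beta}-Lr^\gamma\le0$. Lemma \ref{lem.mp} therefore gives
\[
|u(t,x)-u(t,x')|^2\le h(U)\le L|x-x'|^{2\alpha}\qquad\text{for }|x-x'|\le r_0.
\]
Larger distances are covered by Lemma \ref{lem.sup}.
\end{proof}

\begin{proposition}\label{prop.grad}
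We have $\|Du(t,\cdot)\|_\infty\le C(T-t)^{(\beta-1)/2}$ for $t<T$, and $\|u\|_{C^\alpha([0,T]\times\R^d)}\le C$.
\end{proposition}

\begin{proof}
Set $N=1+\sup_{t<T}(T-t)^{(1-\beta)/2}\|Du(t,\cdot)\|_\infty$, which is finite because $u$ is regular. Let $F=-\sL u$. By \eqref{Gbf}, $|F|\le C(1+|Du|^2)$, so
\begin{equation}\label{Fbound}
\|F(r,\cdot)\|_\infty\le CN^2(T-r)^{\beta-1}.
\end{equation}
For $t<s\le T$, It\^o's formula gives Duhamel's formula
\begin{equation}\label{duhamel}
u(t,\cdot)=P_{t,s}u(s,\cdot)+\int_t^sP_{t,r}F(r,\cdot)\,dr.
\end{equation}
Fix $\theta\in(0,1]$ and $t<T$, and put $\tau=T-t$. We differentiate \eqref{duhamel} in $x$, with
\[
s=t+\delta,\qquad \delta=\min\{\tau,\ \theta^2\tau^{1-\beta}\}.
\]
Consider the first term on the right. If $\delta=\tau$, then $u(s,\cdot)=g$, and by \eqref{semigroup} the gradient of this term is at most $C\tau^{(\beta-1)/2}$. Otherwise, by \eqref{semigroup} and Proposition \ref{prop.holder}, it is at most
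\[
C\delta^{(\alpha-1)/2}=C\theta^{\alpha-1}\tau^{(\beta-1)/2}\tau^{\alpha(1-\beta)/2}\le C\theta^{\alpha-1}\tau^{(\beta-1)/2}.
\]
For the second term, substitute $r=t+\eta\delta$, so that $T-r\ge(1-\eta)\tau$. By \eqref{semigroup} and \eqref{Fbound}, its gradient is at most
\[
CN^2\delta^{1/2}\tau^{\beta-1}\int_0^1\eta^{-1/2}(1-\eta)^{\beta-1}\,d\eta\le C\theta N^2\tau^{(\beta-1)/2}.
\]
Multiply by $\tau^{(1-\beta)/2}$ and take the supremum over $t$. As $\theta^{\alpha-1}\ge1$, there is a constant $C_*\ge1$, independent of $\theta$, with
\[
N\le C_*\big(\theta^{\alpha-1}+\theta N^2\big).
\]
The choice $\theta=1/(2C_*N)$ gives $N^\alpha\le(2C_*)^{2-\alpha}$, which is the first claim.

Returning to \eqref{duhamel}, we now obtain $|u(t,x)-u(s,x)|\le C(s-t)^{\alpha/2}+C(s-t)^\beta$ for all $t<s\le T$, from \eqref{semigroup}, \eqref{Fbound} and Proposition \ref{prop.holder}. Together with the bounds in space, this proves the second claim.
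\end{proof}

We can now prove the existence theorem. From here on, $a$ and $G$ are again given by \eqref{Gdef}.

\begin{theorem}\label{thm.exist}
Let $b$, $\sigma$ and $f$ be continuous and satisfy \eqref{H0}, \eqref{HAB} and \eqref{HBF}. Let $g\in C^\beta$ for some $\beta\in(0,1]$, and set $\alpha=\beta/4$. Then \eqref{fbsde} has a $\bmo$ decoupling field $(u,v)$ such that $u\in C^\alpha([0,T]\times\R^d)$ and $Du\in C^\alpha([0,t]\times\R^d)$ for every $t<T$. On $[0,T)\times\R^d$ we have $v=\sigma^\top Du$ and
\begin{equation}\label{vest}
|Du(t,x)|+|v(t,x)|\le C(T-t)^{(\beta-1)/2}.
\end{equation}
In particular, $|v(t,x)|\le C_\epsilon(T-t)^{-1/2-\epsilon}$ for every $\epsilon>0$, and $Du$ is bounded if $g$ is Lipschitz.
\end{theorem}

\begin{proof}
\textit{Step 1: approximation.}
Extend $a$ constantly in time outside $[0,T]$, and let $a_k$ and $g_k$ be mollifications of $a$ and $g$ at scale $1/k$. They converge locally uniformly, $a_k$ satisfies \eqref{ell}, and $\|g_k\|_{C^\beta}\le\|g\|_{C^\beta}$. Let $\chi_k(x,y,p)\in[0,1]$ be continuous, compactly supported, and equal to $1$ on the ball of radius $k$. Since $\chi_kG$ is continuous with compact support, there is a smooth, compactly supported $G_k$ with $|G_k-\chi_kG|\le1/k$. The right sides of \eqref{Gab} and \eqref{Gbf} are at least $1$. Hence all the $G_k$ satisfy both conditions, with a single larger $K$. Let $u_k$ be the regular solution given by (F1) for the data $(a_k,G_k,g_k)$.

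\smallskip\noindent\textit{Step 2: compactness.}
Proposition \ref{prop.grad} holds for $u_k$, uniformly in $k$. So for each $T_2<T$, the functions $G_k(\cdot,u_k,Du_k)$ are bounded on $[0,T_2]\times\R^d$, uniformly in $k$. By (F3), for each $T_1<T$, the $u_k$ are bounded in $W^{1,2}_q(Q)$ and the $Du_k$ in $C^{1/2}(Q)$, uniformly in $k$ and in the center $x_0$ of $Q$. Along a subsequence, therefore,
\begin{itemize}
\item $u_k\to u$ locally uniformly on $[0,T]\times\R^d$;
\item $Du_k\to Du$ locally uniformly on $[0,T)\times\R^d$;
\item $u_k\to u$ weakly in $W^{1,2}_q(Q)$ for each such $Q$.
\end{itemize}
Since $a_k\to a$ and $G_k\to G$ locally uniformly, $u$ solves \eqref{pde} almost everywhere, and $u(T,\cdot)=g$. Set $v=\sigma^\top Du$ for $t<T$, and $v(T,\cdot)=0$. The uniform bounds pass to the limit, and give \eqref{vest} and the stated H\"older regularity.

\smallskip\noindent\textit{Step 3: verification.}
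Fix $(t,x)$ with $t<T$, the case $t=T$ being trivial. By \eqref{H0} and \eqref{vest}, the drift in \eqref{sde} is at most $C(T-s)^{(\beta-1)/2}$. By (F4), \eqref{sde} has a unique strong solution on $[t,T_1]$ for each $T_1<T$. The bound on the drift is integrable and $\sigma$ is bounded, so the solution extends uniquely and continuously to $[t,T]$. Put $Y=u(\cdot,X)$ and $Z=v(\cdot,X)$. By (F4) we may apply It\^o's formula on $[t,T_1]$. In view of \eqref{pde} and \eqref{Gdef}, it gives
\[
Y_s=Y_{T_1}+\int_s^{T_1}f(r,X_r,Y_r,Z_r)\,dr-\int_s^{T_1}Z_r\,dB_r,\qquad t\le s\le T_1.
\]
By \eqref{vest} and \eqref{HBF}, we have the deterministic, integrable bound
\[
|Z_r|^2+|f(r,X_r,Y_r,Z_r)|\le C(T-r)^{\beta-1}.
\]
Thus $Z\in\bmo$, and we may let $T_1\uparrow T$. Since $Y_{T_1}\to g(X_T)$, the triple $(X,Y,Z)$ solves \eqref{fbsde} on $[t,T]$.

The last two assertions follow from \eqref{vest}, with $\beta=1$ when $g$ is Lipschitz.
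\end{proof}

\begin{remark}
The identity $v=\sigma^\top Du$ is written $v=\sigma Du$ in \cite{Jac21}. The two agree for symmetric $\sigma$, and in general It\^o's formula dictates the transpose. The construction of Markovian Nash equilibria in \cite[Section 3]{Jac21} starts from a decoupling field with bounded $v$, which is supplied by the case $\beta=1$ of Theorem \ref{thm.exist}.
\end{remark}

\end{document}
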